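\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Products in quasisimple groups via small centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Nikolov and Segal about a finite
quasisimple group $S$. (1) Boundedly many twisted commutators, with prescribed
twisting automorphisms, suffice to express any element of $S$.

(2) If $S$ is large in terms of $q$, then arbitrary automorphisms
$\beta_1,\ldots,\beta_M$ can be multiplied by inner automorphisms $\alpha_j$ so
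that $S=\prod_1^M[S,(\alpha_j\beta_j)^{q_j}]$ whenever the $q_j$ divide $q$.
The number $M$ originally depended on $q$; here it is an absolute constant.

The proof combines Schur's lemma with the construction, in each outer
automorphism class, of an automorphism whose $q$th power has few fixed points.
\end{abstract}

\section{Introduction}

The original proof by Nikolov and Segal that finite-index subgroups of finitely
generated profinite groups are open rests on two theorems about finite
quasisimple groups, established in \cite{NS1}. Our purpose is to prove these
theorems more simply.

Recall that a \emph{quasisimple} group is a perfect group that is simple modulo
its centre. The \emph{twisted commutator} attached to a pair of automorphisms
$\alpha,\beta$ is
\[
T_{\alpha,\beta}(x,y)=x^{-1}y^{-1}x^{\alpha}y^{\beta}.
\]

\begin{theorem}\label{twisted}
For a suitable absolute constant $D$, the equality
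\[
S=T_{\alpha_1,\beta_1}(S,S)\cdots T_{\alpha_D,\beta_D}(S,S)
\]
holds for all finite quasisimple groups $S$ and all
$\alpha_j,\beta_j\in\Aut(S)$.
\end{theorem}

\begin{theorem}\label{autos}
To each $q\in\mathbb N$ corresponds a number $C(q)$ with the following property.
Let $S$ be a finite quasisimple group with $|S/\mathrm Z(S)|>C(q)$, and let
$\beta_1,\ldots,\beta_{10}\in\Aut(S)$. Then one can choose
$\alpha_1,\ldots,\alpha_{10}\in\Inn(S)$ so that
\[
S=[S,(\alpha_1\beta_1)^{q_1}]\cdots[S,(\alpha_{10}\beta_{10})^{q_{10}}]
\]
for all divisors $q_1,\ldots,q_{10}$ of $q$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{NS1}, the second in a stronger form:
there the number of factors is a function $M(q)$, and the $\alpha_j$ may depend
on the $q_j$. A remark at the end of the paper reduces ten to five.

The argument in \cite{NS1} treats small fields by a theorem of Liebeck and
Shalev on products of conjugacy classes \cite{LiS}. Over large fields it writes
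$S$ as a product of unipotent subgroups \cite{LP} and solves equations in these,
layer by layer and type by type. Nikolov and Segal later found a shorter
approach to twisted commutators \cite{NS2}, using the `Gowers trick'
(\cite{G}, \cite{NP}, \cite{BNP}) together with information on regular
semisimple elements and automorphisms. Related work of Nikolov \cite{N}
combines the Gowers trick with covering by conjugacy classes and a product
decomposition of the classical groups.

We shall need no covering theorem, no product decomposition and no calculation
in root subgroups. Let $l(S)$ be the least degree of a non-trivial complex
representation of $S$. The Gowers trick applies to sets of density somewhat
above $l(S)^{-1}$, and this just excludes conjugacy classes (cf.\ \cite{LST},
\S2). For the sets $[S,\gamma]$, however, Schur's lemma lowers the threshold to
$l(S)^{-2}$. Since $[S,\gamma]$ has density $|C_S(\gamma)|^{-1}$, both theorems
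come down to the following statement. Call a quasisimple group \emph{standard}
if it is the double cover of $\Alt(n)$ with $n\ge9$, or a finite group of Lie
type in its simply connected form.

\begin{proposition}\label{small}
Fix $q\in\mathbb N$. For all but finitely many standard groups $S$, every coset
of $\Inn(S)$ in $\Aut(S)$ contains an element $\gamma$ with
\[
|C_S(\gamma^q)|<l(S)^{8/5}.
\]
\end{proposition}

Several of the ingredients have earlier sources. Lemma \ref{cover} is the
classical estimate for a product of conjugacy classes coming from Frobenius's
formula, adapted to automorphisms. The passage from Theorem \ref{autos} to
Theorem \ref{twisted} follows \cite{NS1}, Lemma 4.1, and is included in full.
To construct $\gamma$ we use Shintani descent, viewed as simultaneous
conjugation of a commuting pair; this viewpoint is found in Harper \cite{H},
\S2, who follows Deshpande. The division into two cases in Section \ref{lie},
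and the count in its second case, have counterparts in work of Lucchini and
Spiga on a different problem (\cite{LuS}, \S3).

Like the earlier proofs, ours relies on the Classification of finite simple
groups. Section \ref{facts} lists the facts that we quote. Section
\ref{lemmas} contains two covering lemmas, and Section \ref{deduction} derives
the theorems from Proposition \ref{small}. That proposition is proved in
\S\ref{alt} for alternating groups and in \S\S\ref{lie}--\ref{torus} for groups
of Lie type.

\subsection*{Notation}

Automorphisms act on the right, $x^g=g^{-1}xg$, and $\bar g$ is the automorphism
$x\mapsto x^g$. We put $[x,\gamma]=x^{-1}x^\gamma$, and $[S,\gamma]$ is the
\emph{set} of all $[x,\gamma]$ with $x\in S$. The group of common fixed points
of $\gamma,\delta,\ldots$ in $H$ is $C_H(\gamma,\delta,\ldots)$.

\section{Groups of Lie type: background}\label{facts}

\subsection*{The algebraic group}

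Let $G$ be a simply connected simple algebraic group of rank $r$ over
$\overline{\mathbb F}_p$. Fix a maximal torus $T$, with root system $\Sigma$,
and a set of positive roots. In every type $|\Sigma|\le4r^2$. The character
group $X$ of $T$ is the weight lattice in the Euclidean space
$V=X\otimes\mathbb R$.

Let $\mathcal D=\{\bar t\mid t\in T\}$, and let $\Gamma$ be the group of graph
automorphisms of $G$ coming from length-preserving symmetries of the Dynkin
diagram; it is isomorphic to a subgroup of $\Sym(3)$. The group
$\mathcal D\Gamma$ stabilizes $T$ and the set of positive roots, and the sixth
power of each of its elements lies in $\mathcal D$.

Let $\phi$ be the standard $p$-power Frobenius map of $G$, and put $u=p$. We
make an exception for types $B_2,F_4,G_2$ with $p=2,2,3$ respectively: there
$\phi$ denotes the special isogeny whose square is the Frobenius map, and
$u=\sqrt p$. In all cases $\phi$ is an automorphism of the abstract group $G$
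that stabilizes $T$ and commutes with $\Gamma$ (\cite{GLS}, \S1.15). The finite
groups of Lie type in simply connected form, twisted or not, are the groups
\begin{equation}\label{S}
S=C_G(\sigma),\qquad \sigma\in\Gamma\phi^f,\quad f\ge1.
\end{equation}
We write $Q=u^f$.

We work in the semidirect product $G\rtimes\Aut(G)$, where $\Aut(G)$ is the
group of abstract automorphisms. (Here $g$ and $\bar g$ act alike on $G$, but
are not identified.) The elements of $N_G(T)\mathcal D\Gamma\phi^i$ are said to
have \emph{degree} $i$; degrees add under multiplication. An element $\eta$ of
degree $i\ge0$ acts on $X$ by $(\eta\lambda)(t)=\lambda(t^\eta)$, and the
resulting map on $V$ is $u^i$ times an isometry.

\begin{description}
\item[(F1)] (Lang--Steinberg; \cite{GLS}, Theorem 2.1.1.) If $\eta$ has positive
degree and $H$ is $G$ or $T$, then all elements of $H\eta$ are conjugate under
$H$.

\item[(F2)] (\cite{C}, \S\S3.2, 3.3.) If $\eta$ has degree $i\ge1$, restriction
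identifies $X/(\eta-1)X$ with the character group of $C_T(\eta)$. In particular
\[
|C_T(\eta)|=|{\det}_V(\eta-1)|\le(u^i+1)^r.
\]

\item[(F3)] (Steinberg; \cite{C}, Theorems 3.5.3, 3.5.6.) If $s\in T$ and
$v(s)\ne1$ for all $v\in\Sigma$, then $C_G(s)=T$.
\end{description}

\subsection*{Automorphisms, representations and covers}

In (F4) and (F5), $S$ is a quasisimple group of the form (\ref{S}).

\begin{description}
\item[(F4)] (Steinberg; \cite{GLS}, Theorem 2.5.1.) Every coset of $\Inn(S)$ in
$\Aut(S)$ contains the restriction of some $\beta\in\mathcal D\Gamma\phi^i$,
$i\ge0$, that commutes with $\sigma$.

\item[(F5)] (Landazuri--Seitz \cite{LaS}; see \cite{KL}, Table 5.3.A.) We have
$l(S)\ge c_0Q^r$ for an absolute constant $c_0>0$.

\item[(F6)] (The Classification, with \cite{GLS}, \S\S5.1, 5.2, 6.1.) A finite
quasisimple group is a central quotient of the universal cover of its simple
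quotient. This cover is finite, and automorphisms lift to it. For all but
finitely many simple groups the universal cover is standard.
\end{description}

\section{Covering lemmas}\label{lemmas}

\begin{lemma}\label{cover}
Let $S\neq1$ be a finite group, let $\gamma_1,\ldots,\gamma_M\in\Aut(S)$ with
$M\ge3$, and put $c_j=|C_S(\gamma_j)|$. If $c_1\cdots c_M<l(S)^{2M-4}$ then
\[
S=[S,\gamma_1]\cdots[S,\gamma_M].
\]
\end{lemma}

\begin{proof}
Let $\mu_j$ be the distribution of $[x,\gamma_j]$ for a uniformly random
$x\in S$. The fibres of $x\mapsto[x,\gamma_j]$ are the right cosets of
$C_S(\gamma_j)$, so $\mu_j$ is uniform on a set of size $|S|/c_j$. For an
irreducible unitary representation $\pi$ of $S$, of degree $d_\pi$, put
\[
A_j(\pi)=\sum_{g\in S}\mu_j(g)\pi(g)
=\frac1{|S|}\sum_{x\in S}\pi(x)^{-1}\pi(x^{\gamma_j}).
\]
Replacing $x$ by $xy$ shows that
$A_j(\pi)=\pi(y)^{-1}A_j(\pi)\pi(y^{\gamma_j})$ for all $y\in S$. Hence
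$A_j(\pi)A_j(\pi)^*$ commutes with $\pi(S)$. By Schur's lemma it equals
$a_j(\pi)^2I$, where $a_j(\pi)$ is the operator norm of $A_j(\pi)$. Plancherel's
formula now reads
\[
\sum_\pi d_\pi^2\,a_j(\pi)^2=|S|\sum_g\mu_j(g)^2=c_j.
\]
In particular $a_j(\pi)\le\sqrt{c_j}/l(S)$ when $\pi\ne1$.

For $g\in S$, Fourier inversion gives
\[
|S|\,(\mu_1*\cdots*\mu_M)(g)=1+\sum_{\pi\ne1}d_\pi\,
\mathrm{tr}\bigl(A_1(\pi)\cdots A_M(\pi)\pi(g)^{-1}\bigr).
\]
The sum on the right has absolute value at most
\[
\sum_{\pi\ne1}d_\pi^2\prod_{j=1}^Ma_j(\pi)
\le\frac{\sqrt{c_3\cdots c_M}}{l(S)^{M-2}}\sum_\pi d_\pi^2\,a_1(\pi)a_2(\pi)
\le\frac{\sqrt{c_1\cdots c_M}}{l(S)^{M-2}}<1,
\]
by the Cauchy--Schwarz inequality. So $g$ lies in the support of
$\mu_1*\cdots*\mu_M$.
\end{proof}

The second lemma serves only to dispose of finitely many groups in Theorem
\ref{twisted}.

\begin{lemma}\label{crude}
Let $\gamma_1,\ldots,\gamma_D$ be non-identity automorphisms of a finite
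quasisimple group $S$. If $D\ge|S|$ then $S=[S,\gamma_1]\cdots[S,\gamma_D]$.
\end{lemma}

\begin{proof}
Let $\gamma\neq1$. The identity $[xy,\gamma]=[x,\gamma]^y[y,\gamma]$ shows that
$[S,\gamma]$ generates a normal subgroup. If this subgroup were central, then
$x\mapsto[x,\gamma]$ would be a non-trivial homomorphism from the perfect group
$S$ to an abelian group. Therefore $[S,\gamma]$ generates $S$. It also contains
$1$, so $|Y[S,\gamma]|>|Y|$ for every non-empty proper subset $Y$ of $S$. The
partial products thus increase until they reach $S$.
\end{proof}

\section{Deduction of the theorems}\label{deduction}

Assume Proposition \ref{small} for the moment.\medskip

\begin{proof}[Proof of Theorem \ref{autos}]
If the conclusion holds in the universal cover of $S$, for lifts of the
$\beta_j$, then it holds in $S$. So by (F6), taking $C(q)$ large, we may suppose
that $S$ is standard and is not an exception to Proposition \ref{small}. Choose
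$\alpha_j\in\Inn(S)$ with $|C_S((\alpha_j\beta_j)^q)|<l(S)^{8/5}$. If $q_j$
divides $q$ then
\[
C_S((\alpha_j\beta_j)^{q_j})\le C_S((\alpha_j\beta_j)^q).
\]
As $10\cdot\frac85=2\cdot10-4$, Lemma \ref{cover} applies to the ten
automorphisms $(\alpha_j\beta_j)^{q_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
Let $D\ge10$ bound the orders of the finitely many quasisimple groups $S$ with
$|S/\mathrm Z(S)|\le C(1)$. Given any $S$ and $\beta_1,\ldots,\beta_D$, there
are automorphisms $\gamma_j=\beta_j\bar h_j$, with $h_j\in S$, such that
\begin{equation}\label{prod}
S=[S,\gamma_1]\cdots[S,\gamma_D].
\end{equation}
Indeed, if $|S|\le D$ we make each $\gamma_j\ne1$ and use Lemma \ref{crude}.
Otherwise we use Theorem \ref{autos} with $q=1$, noting that the surplus factors
contain $1$.

Define $x_j\in S$ by $x_j^{\alpha_j}=h_j^{-1}$. Then
\[
T_{\alpha_j,\beta_j}(x_j,S)=x_j^{-1}[S,\gamma_j]h_j^{-1}.
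\]
The identity $a[ya,\gamma]=[y,\gamma]a^\gamma$ gives
$a[S,\gamma]=[S,\gamma]a^\gamma$ for all $a\in S$, so constants can be moved to
the right past each factor $[S,\gamma_j]$. Hence
$\prod_jT_{\alpha_j,\beta_j}(x_j,S)$ is a translate of the product
(\ref{prod}), and equals $S$.
\end{proof}

\section{Alternating groups}\label{alt}

Let $S$ be the double cover of $\Alt(n)$, with $n$ large in terms of $q$. We
first bound $l(S)$ by a familiar argument of Frobenius. Take a prime $\ell$ with
$n/2<\ell\le n$. An $\ell$-cycle is conjugate in $\Alt(n)$ to at least
$(\ell-1)/2$ of its powers, and so its unique lift $x\in S$ of order $\ell$ has
the same property in $S$. In a non-trivial representation of $S$ the non-central
element $x$ has an eigenvalue other than $1$, hence at least $(\ell-1)/2$
distinct eigenvalues. Thus $l(S)\ge(n-2)/4$.

The group $\Aut(S)$ embeds in $\Aut(\Alt(n))=\Sym(n)$, with $\Inn(S)$ mapping
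onto $\Alt(n)$. Choose $m\equiv1\pmod{2q}$ with $2\le n-m\le2q+1$. A given coset
of $\Inn(S)$ contains an element $\gamma$ that is either an $m$-cycle or the
product of an $m$-cycle and a disjoint transposition. Then $\gamma^{2q}$ is an
$m$-cycle, whence
\[
|C_S(\gamma^q)|\le2\,|C_{\Sym(n)}(\gamma^{2q})|=2m\,(n-m)!\le2n\,(2q+1)!\,.
\]
For large $n$ this is less than $l(S)^{8/5}$, as Proposition \ref{small}
requires.

\section{Groups of Lie type: reduction to a torus}\label{lie}

From now on $S=C_G(\sigma)$ is a quasisimple group as in (\ref{S}). We shall
prove

\begin{proposition}\label{liebound}
There is a number $c(q)$, depending only on $q$, such that every coset of
$\Inn(S)$ in $\Aut(S)$ contains an element $\gamma$ with
\[
|C_S(\gamma^q)|\le\max\{c(q),\,(Q+1)^r\}.
\]
\end{proposition}

This gives the remaining case of Proposition \ref{small}. Indeed, only finitely
many $S$ have $Q<2$, or have $Q^r$ below a given bound. For $Q\ge2$ we have
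$(Q+1)^r\le(Q^r)^{\log_23}$, and $\log_23<8/5$ because $3^5<2^8$. So by (F5) the
displayed maximum is less than $l(S)^{8/5}$ once $Q^r$ is large.

Represent the given coset by $\beta\in\mathcal D\Gamma\phi^i$ as in (F4). We
begin by changing generators in the abelian group $\langle\beta,\sigma\rangle$
so that one of them has degree $0$. Put $d=\gcd(i,f)$, $a=i/d$ and $b=f/d$, and
choose integers $j,k$ with $ja+kb=1$. Set
\[
\psi=\beta^j\sigma^k\in\mathcal D\Gamma\phi^d,\qquad
\theta=\beta^b\sigma^{-a}\in\mathcal D\Gamma,
\]
so that
\begin{equation}\label{back}
\beta=\psi^a\theta^k,\qquad\sigma=\psi^b\theta^{-j}.
\end{equation}
Write $R=u^d\ge\sqrt2$, and for $v\in\Sigma$ put
\[
v^*=v+\theta v+\cdots+\theta^5v\in X.
\]
The six summands are roots of the same sign, so $v^*\ne0$. The next lemma, to be
proved in Section \ref{torus}, supplies a finite torus on which every $v^*$
takes many values.

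\begin{lemma}\label{order}
There exists $F\in N_G(T)\psi$ such that $F^\theta\in TF$ and, for each
$v\in\Sigma$, the restriction of $v^*$ to $C_T(F)$ has order at least
$R^{r/8}/(100r)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{liebound}]
We distinguish two cases.\medskip

\textbf{Case 1:} $R^{r/8}\le400qr^3$. Then $r$ and $R$ are bounded in terms of
$q$, leaving finitely many possibilities for $G$ and $d$. Since
$\psi^q\in\langle\beta^q,\sigma\rangle$, we have $C_S(\beta^q)\le C_G(\psi^q)$.
Now $\psi^q$ acts on $G$ like $t\tau\phi^{dq}$ for some $t\in T$ and
$\tau\in\Gamma$, so by (F1) its fixed group is conjugate to the finite group
$C_G(\tau\phi^{dq})$. Let $c(q)$ bound the orders of the finitely many groups
arising in this way, and take $\gamma=\beta|_S$.\medskip

\textbf{Case 2:} $R^{r/8}>400qr^3$. Take $F$ from Lemma \ref{order}. Each $v^*$
then takes more than $4qr^2\ge q|\Sigma|$ values on $C_T(F)$. We claim that
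there is an element $E\in T\theta$ with
\begin{equation}\label{E}
EF=FE,\qquad C_G(E^{6q})=T.
\end{equation}

As $F^\theta\in TF$, (F1) provides $t_0\in T$ such that $\theta_0=\theta t_0$
commutes with $F$. Then $\theta_0t$ commutes with $F$ for every $t\in C_T(F)$.
The element $\theta_0^6$ acts on $G$ as conjugation by some $s_0\in T$, and so
$(\theta_0t)^6$ acts as conjugation by
\[
s(t)=s_0\,t^{\theta^5}\cdots t^{\theta}t .
\]
For a root $v$ we have $v(s(t))=v(s_0)\,v^*(t)$. The equation $v(s(t)^q)=1$
therefore allows at most $q$ values of $v^*(t)$. Since $v^*$ takes all its
values equally often, this equation holds for fewer than $|C_T(F)|/|\Sigma|$
elements $t\in C_T(F)$. Hence some $t$ has $v(s(t)^q)\ne1$ for all
$v\in\Sigma$, and by (F3) the element $E=\theta_0t$ satisfies (\ref{E}).

Now substitute $F,E$ for $\psi,\theta$ in (\ref{back}). This gives commuting
elements
\[
\beta'=F^aE^k\in G\beta,\qquad\sigma'=F^bE^{-j}\in G\sigma,
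\]
where $\sigma'$ has degree $f$. Since $E=(\beta')^b(\sigma')^{-a}$, anything
fixed by $(\beta')^q$ and $\sigma'$ is fixed by $E^{6q}$. So (\ref{E}) yields
\[
C_G((\beta')^q,\sigma')\le C_T(\sigma'),
\]
and the latter group has order at most $(Q+1)^r$ by (F2).

Finally, by (F1) there exists $x\in G$ with $(\sigma')^x=\sigma$. Write
$(\beta')^x=g\beta$ with $g\in G$. Both $g\beta$ and $\beta$ commute with
$\sigma$, so $g\in S$. The automorphism $\gamma=\bar g\beta$ of $S$ thus lies in
the given coset, and
\[
C_S(\gamma^q)=C_G((g\beta)^q,\sigma)=C_G((\beta')^q,\sigma')^x
\]
has order at most $(Q+1)^r$.
\end{proof}

\section{Characters of the torus}\label{torus}

It remains to prove Lemma \ref{order}. Whichever $F$ is chosen, (F2) shows that
if $v^*$ has order $N$ on $C_T(F)$ then
\begin{equation}\label{mu}
Nv^*=(F-1)\mu\quad\text{for some non-zero }\mu\in X.
\end{equation}
We have to bound $N$ from below.

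\subsection*{Rank at most $8$}

Take $F=\psi$, which commutes with $\theta$. There is a root $v'$ for which the
integer $2(\mu,v')/(v',v')$ is non-zero, so $\|\mu\|\ge\|v'\|/2\ge\|v\|/4$. As
$F$ is $R$ times an isometry and $R-1\ge R/4$, equation (\ref{mu}) gives
\[
6N\|v\|\ge N\|v^*\|\ge(R-1)\|\mu\|\ge R\|v\|/16.
\]
Thus $N\ge R/96\ge R^{r/8}/(100r)$.

\subsection*{Rank at least $9$}

Now $\Sigma$ is classical and $R\ge2$ is an integer. Use the usual coordinates
$V\subseteq\mathbb R^m$, with orthonormal basis $e_1,\ldots,e_m$, where $m=r+1$
in type $A_r$ and $m=r$ otherwise. Then $X\subseteq\frac1{2m}\mathbb Z^m$. Write
$h'=m+1-h$ and $s=\lfloor m/2\rfloor$. The table shows the action of a generator
$\rho$ of $\Gamma$, and an element $w$ of the Weyl group, given as a permutation
of the coordinates, that commutes with $\rho$.
\[
\begin{array}{l|l|l}
\text{type}&\rho&w\\ \hline
A_r&e_h\mapsto-e_{h'}\text{ for all }h&(1\;2\,\ldots\,s)(1'\;2'\ldots\,s')\\
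B_r,\ C_r&\text{identity}&(1\;2\,\ldots\,m)\\
D_r&\text{change of sign of }e_m&(1\;2\,\ldots\,m-1)
\end{array}
\]
Let $n\in N_G(T)$ act on $V$ as $w$, and put $F=n\psi$. Since $\theta$ acts on
$V$ as $1$ or $\rho$, we have $n^\theta\in Tn$, and so
$F^\theta=n^\theta\psi\in TF$.

The action of $F$ is $R\omega$, where $\omega\in\{w,w\rho\}$ is a signed
permutation matrix. The underlying permutation has at most one fixed point: the
index $m$ in type $D_r$, and the middle index in type $A_r$ when $m$ is odd. Its
other cycles, which we call \emph{long}, have length at least $r/2$. (In type
$A_r$ it permutes the $s$ pairs $\{h,h'\}$, $h\le s$, cyclically.)

The vector $v^*$ is $6v$ or $3(v+\rho v)$. In type $D_r$, the sum $v+\rho v$ is
$2v$ or $\pm2e_h$ with $h<m$. In type $A_r$, for $v=e_g-e_h$, it is
$(e_g-e_{g'})-(e_h-e_{h'})$; here the two brackets have disjoint supports unless
$h=g'$, when the sum is $2v$. In all types, therefore:
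\begin{itemize}
\item $v^*$ has at most four non-zero coordinates, at least one of which lies in
a long cycle;
\item the absolute values of these coordinates are equal, and have sum at most
$12$.
\end{itemize}

Fix a long cycle on which $v^*$ is non-zero, say of length $L$. For a basis
vector $e$ belonging to this cycle, the numbers
\[
z_h=(v^*,\omega^{-h}e)\qquad(0\le h<L)
\]
are, up to sign, the coordinates of $v^*$ read round the cycle. The positions of
the non-zero ones cut the cycle into at most four arcs, one of which has length
at least $L/4$. Taking $e$ at the far end of that arc, we arrange that $z_h=0$
for $h>3L/4$. Put
\[
y=\sum_{h=0}^{L-1}R^h\omega^{-h}e .
\]
Then $(v^*,y)=\sum z_hR^h$. Each $R^h$ exceeds $1+R+\cdots+R^{h-1}$, so
\[
0<|(v^*,y)|\le12R^{3L/4}.
\]
On the other hand $(R\omega^{-1}-1)y=(\pm R^L-1)e$, and $\omega$ is orthogonal.
Taking the inner product of (\ref{mu}) with $y$ gives
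\[
N(v^*,y)=(\mu,(R\omega^{-1}-1)y)=(\pm R^L-1)(\mu,e).
\]
Thus $(\mu,e)$ is non-zero, and so has absolute value at least $1/(2m)$. Hence
\[
N\ge\frac{R^L-1}{24mR^{3L/4}}\ge\frac{R^{L/4}}{48m}\ge\frac{R^{r/8}}{100r}.
\]
This proves Lemma \ref{order}, and with it Proposition \ref{small} and both
theorems.

\bigskip

\noindent\textbf{Remark.} Five factors suffice in Theorem \ref{autos}, after
enlarging $C(q)$. By Lemma \ref{cover}, it is enough to have the exponent $6/5$
in Proposition \ref{small}. The bounds already proved give this for alternating
groups, in Case 1 of Section \ref{lie}, and whenever $Q\ge4$, since
$\log_45<6/5$. Apart from finitely many groups, there remains Case 2 with
$Q\in\{2,3\}$ and $r\ge9$. Here $f=1$, so we may take $j=0$ and $k=1$, which
makes $\sigma'=F$. As $\omega$ has at most three cycles,
\[
|C_T(\sigma')|\le|{\det}_{\mathbb R^m}(Q\omega-1)|\le8Q^m\le24Q^r,
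\]
and this is less than $l(S)^{6/5}$ for large $r$.

\begin{thebibliography}{LuS}

\bibitem[BNP]{BNP} L. Babai, N. Nikolov and L. Pyber, Product growth and mixing
in finite groups, \emph{Proc. 19th ACM--SIAM Symposium on Discrete Algorithms}
(2008), 248--257.

\bibitem[C]{C} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, 1985.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
classification of the finite simple groups, no.~3}, Amer. Math. Soc., 1998.

\bibitem[G]{G} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.}
\textbf{17} (2008), 363--387.

\bibitem[H]{H} S. Harper, Shintani descent, simple groups and spread,
arXiv:2008.02558.

\bibitem[KL]{KL} P. Kleidman and M. W. Liebeck, \emph{The subgroup structure of
the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem[LaS]{LaS} V. Landazuri and G. M. Seitz, On the minimal degrees of
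projective representations of the finite Chevalley groups, \emph{J. Algebra}
\textbf{32} (1974), 418--443.

\bibitem[LST]{LST} M. Larsen, A. Shalev and P. H. Tiep, Waring problem for
finite quasisimple groups, arXiv:1107.3341.

\bibitem[LP]{LP} M. W. Liebeck and L. Pyber, Finite linear groups and bounded
generation, \emph{Duke Math. J.} \textbf{107} (2001), 159--171.

\bibitem[LiS]{LiS} M. W. Liebeck and A. Shalev, Diameters of finite simple
groups: sharp bounds and applications, \emph{Ann. of Math.} \textbf{154} (2001),
383--406.

\bibitem[LuS]{LuS} A. Lucchini and P. Spiga, A uniform bound for the proportion
of $2$-elements in automorphism cosets, arXiv:2612.42820.

\bibitem[N]{N} N. Nikolov, Verbal width in anabelian groups, arXiv:1401.3552.

\bibitem[NP]{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom
groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} \textbf{13} (2011),
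1063--1077.

\bibitem[NS1]{NS1} N. Nikolov and D. Segal, On finitely generated profinite
groups, II: products in quasisimple groups, \emph{Ann. of Math.} \textbf{165}
(2007), 239--273.

\bibitem[NS2]{NS2} N. Nikolov and D. Segal, Generators and commutators in finite
groups; abstract quotients of compact groups, \emph{Invent. Math.} \textbf{190}
(2012), 513--602.

\end{thebibliography}

\end{document}
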